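# Associativity of Kontsevich's tree sum from Green's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the theorem of Cattaneo, Dherin and Felder that the tree part of Kontsevich's formula is the unique natural product in the formal Lagrangian operad with a given first-order term. The proof uses neither Kontsevich's associativity theorem nor compactified configuration spaces. We replace the two ground points by a density on the real line. Green's formula shows that the gradient of the resulting tree sum solves an ordinary differential equation, and this equation forces associativity.

## 1. The theorem

Let $V=\mathbb R^d$, with $x,y\in V$ and $p,q,r,k\in V^*$. Let $\alpha$ be a Poisson structure on $V$. Repeated indices are summed. All series in $\epsilon$ are formal, analytic statements about them are meant coefficientwise, and smooth functions are evaluated on them by Taylor expansion.

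**Products.** Consider series
$$S(p,q,x)=(p+q)\cdot x+\sum_{n\ge1}\epsilon^nS_n(p,q,x),$$
where $S_n$ is smooth in $x$ and a homogeneous polynomial of degree $n+1$ in $(p,q)$. The operad composition of [1] is the formal critical value
$$A(B_1,\dots,B_m)=\operatorname*{crit}_{k_a,y_a}\Big[A(k_1,\dots,k_m,x)+\sum_a\big(B_a(\,\cdot\,,y_a)-k_a\cdot y_a\big)\Big],$$
with unit $I=p\cdot x$. (The appendix checks that this agrees with its expanded form in [1].) The series $\sum_{n\ge1}\epsilon^nS_n$ is a *product* in the formal deformation operad if $S(S,I)=S(I,S)$. After eliminating the variables belonging to $I$, this reads
$$\operatorname*{crit}_{k,y}\big[S(p,q,y)+S(k,r,x)-k\cdot y\big]=\operatorname*{crit}_{k,y}\big[S(q,r,y)+S(p,k,x)-k\cdot y\big].\tag{1}$$

All our critical-point equations have the form $(k,y)=(k_0,y_0)+\epsilon\Psi(k,y)$, so iteration gives a unique formal solution. By the chain rule, the derivative of a critical value in a parameter is the partial derivative in that parameter at the critical point.

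A product is *natural* [2] if each part of $S_n$ of fixed degree in $p$ vanishes at $q=p$. Equivalently,
$$S_n(sp,tp,x)=0\qquad(s,t\in\mathbb R,\ n\ge1).\tag{2}$$
This includes $S_n(p,0,x)=S_n(0,p,x)=0$.

**Trees.** A Kontsevich tree $\Gamma\in T_{n,2}$ has $n$ labelled vertices, each emitting an ordered pair of arrows with distinct targets. Exactly $n-1$ arrows join vertices, and they form a tree when directions are ignored. The other $n+1$ arrows, the *legs*, end at the ground points $0,1\in\mathbb R$.

To form the symbol $\hat B_\Gamma$, give each arrow an index and multiply the following factors:

- $\partial_{l_1}\cdots\partial_{l_m}\alpha^{ij}(x)$ for a vertex with outgoing indices $i,j$ and incoming indices $l_1,\dots,l_m$;
- $p_i$ or $q_i$ for a leg with index $i$ ending at $0$ or $1$, respectively.

Place each vertex $v$ at a point $z_v$ of the upper half-plane $H$, and let $a_v,b_v$ be the positions of its targets. The weight is
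$$W_\Gamma=\int_{H^n}\bigwedge_v d\phi(z_v,a_v)\wedge d\phi(z_v,b_v),\qquad \phi(z,w)=\frac1{2\pi}\arg\frac{w-z}{w-\bar z}.$$

**Theorem.** *The coefficients*
$$S_n=\frac1{n!}\sum_{\Gamma\in T_{n,2}}W_\Gamma\hat B_\Gamma$$
*define a natural product with $S_1=\alpha^{ij}(x)p_iq_j$. It is the only natural product with this first-order term.*

From now on $S$ denotes this series.

## 2. Previous results and what is new

The theorem is stated in [1] and proved in [2]. That proof expands (1) in Runge–Kutta trees, factorizes Kontsevich weights, and matches the result with the tree part of the associativity of Kontsevich's star product [3].

The shortest route I know takes the leading stationary-phase term of that associativity identity on exponentials. Karabegov [4] gives a general passage from star products to formal groupoids. These routes start from an associative star product. For Kontsevich's weights, that requires compactified configuration spaces, Stokes' theorem with corners, and a vanishing lemma for collisions of three or more points.

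Cabrera and Dherin [5] identify the tree-level source map with Karasev's realization. Cabrera [6] constructs a generating function from a local symplectic groupoid, identifies its Taylor series with the tree sum building on [2, 5], and relates it to the Poisson sigma model.

**What is new** is a direct proof from the definition of the weights, using only Green's formula in the plane and basic integration theory. It needs no star product, compactification, factorization of weights, groupoid integration or Hochschild cohomology theorem. The main simplification is Lemma 3, which exhibits both sides of (1) as one and the same quantity without expanding either.

Several ingredients are borrowed ideas. The equations $dX=\beta$ and $d\eta=\nu$ below are the field equations of the Poisson sigma model of Ikeda and Schaller–Strobl. Their relation to Kontsevich's graphs, and the role of the path equation in (5), are due to Cattaneo and Felder [7]. Deducing a field equation inductively from an integral equation is Kuranishi's device; compare [8]. The uniqueness proof is an elementary form of the cocycle argument of [2]. Attributions and the definitions taken from [2] are from memory, and I could not search the recent literature. No result of these papers is assumed below.

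## 3. Spreading out the ground points

An *open tree* is defined like a Kontsevich tree, except that each leg has its own free endpoint. Let $\mathcal T_n$ be the set of open trees on $n$ labelled vertices. The vertex factors of $\Gamma\in\mathcal T_n$ define a multilinear form $B_\Gamma(x)$ in $n+1$ covectors, one for each leg.

A tree has no directed cycle. We can therefore **order its vertices so that every arrow is a leg or points to an earlier vertex**. In particular, the first vertex has two legs. Since $\alpha$ is antisymmetric,
$$B_\Gamma(x)\text{ vanishes when all its arguments are multiples of one covector.}\tag{3}$$
This proves the naturality condition (2). The required homogeneity holds because there are $n+1$ legs.

For $w\in\overline H=H\cup\mathbb R$, define a 1-form in $z$ by
$$\omega_w=d_z\phi(z,w)=\frac1{2\pi}\big(d\arg(z-w)+d\arg(z-\bar w)\big).$$
For an open tree whose legs end at $t=(t_0,\dots,t_n)\in\overline H^{\,n+1}$, put
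$$W_\Gamma(t)=\int_{H^n}\prod_v(\omega_{a_v}\wedge\omega_{b_v})(z_v).$$
When the legs end at $0$ and $1$, this is Kontsevich's weight. Indeed, in our ordering the Jacobian matrix of the $2n$ angles is block triangular, so only its diagonal $2\times2$ blocks contribute to the determinant.

**Lemma 1.** *The integrand of $W_\Gamma(t)$ has $L^1$ norm at most $1$. The function $W_\Gamma$ is continuous at every $t$ for which no vertex has two legs with the same endpoint.*

*Proof.* The map $z\mapsto(\arg z,\arg(z-1))$ is an orientation-preserving diffeomorphism from $H$ onto the triangle $0<\theta_1<\theta_2<\pi$. Hence $d\arg z\wedge d\arg(z-1)$ has integral $\pi^2/2$ over $H$, and norm $\pi^2$ in $L^1(\mathbb C)$.

For $a\ne b$, its pullback by $z\mapsto(z-a)/(b-a)$ is $d\arg(z-a)\wedge d\arg(z-b)$. This form therefore has the same norm and depends $L^1$-continuously on $(a,b)$. For $a=b$ it is zero. Expanding $\omega_a\wedge\omega_b$ into four such terms shows that it has norm at most $1$, and is $L^1$-continuous at distinct $a,b\in\overline H$.

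Integrating the vertices from last to first now gives the bound. For continuity, telescope $W_\Gamma(t')-W_\Gamma(t)$ so that the $v$-th term uses $t$ before $v$, a difference at $v$, and $t'$ after $v$. The later factors integrate to at most $1$ in absolute value. The difference at $v$ has norm at most $2$, and this norm tends to $0$ as $t'\to t$ for almost all positions of the earlier vertices. Dominated convergence finishes the proof. ∎

The first computation also shows that the two trees in $T_{1,2}$ have weights $\pm\frac12$. Thus $S_1=\alpha^{ij}p_iq_j$.

For $\rho\in C_c^\infty(\mathbb R,V^*)$, define
$$F(\rho,x)=x\cdot\!\int\rho+\sum_{n\ge1}\frac{\epsilon^n}{n!}\sum_{\Gamma\in\mathcal T_n}\int_{\mathbb R^{n+1}}W_\Gamma(t)\,B_\Gamma(x)\big(\rho(t_0),\dots,\rho(t_n)\big)\,dt.$$
A *bump* is a nonnegative function $b\in C_c^\infty(\mathbb R)$ of integral $1$. By (3), every bump satisfies
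$$F(kb,x)=k\cdot x.\tag{4}$$

## 4. The gradient of $F$ solves an ODE

**Lemma 2.** *For every $\rho$ and $x$ there is $X=X_{\rho,x}\in C^1(\mathbb R,V)[[\epsilon]]$ such that, for all $\sigma\in C_c^\infty(\mathbb R,V^*)$,*
$$\frac d{ds}\Big|_{s=0}F(\rho+s\sigma,x)=\int_{\mathbb R}X\cdot\sigma,\qquad \dot X^i=-2\epsilon\,\alpha^{ij}(X)\rho_j.\tag{5}$$

*Proof.* **Step 1: cut at a vertex.** Form two marked versions of the tree sum in $F$.

- Let $X^i(w)$ be $x^i$ plus the sum over trees with one marked leg. That leg has index $i$, ends at $w\in\overline H$, and carries no factor $\rho$.
- Let $\nu_l$ be the sum over trees with one marked vertex. That vertex receives an extra derivative $\partial_l$, and its position is not integrated.

By Lemma 1 and dominated convergence, $X$ is bounded and continuous on $\overline H$. By the same lemma, $\nu_l$ is an integrable 2-form on $H$. The first identity in (5) is the product rule. Put
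$$\eta_l=\int_{\mathbb R}\omega_t\,\rho_l(t)\,dt+\int_{w\in H}\omega_w\,\nu_l(w),\qquad \beta^i=2\epsilon\,\alpha^{ij}(X)\eta_j.$$
Then
$$\nu_l=\epsilon\,\partial_l\alpha^{ij}(X)\,\eta_i\wedge\eta_j,\qquad X^i(w)=x^i+\int_H\omega_w\wedge\beta^i.\tag{6}$$

To see this, remove the marked vertex, or the vertex emitting the marked leg, and call its position $z$. Distributing the labels among the remaining branches turns $1/n!$ into the product of the corresponding factors for the branches.

Each unmarked outgoing arrow is a leg or leads to a tree with a marked vertex, so it contributes $\eta(z)$. The incoming branches form an unordered set of trees with a marked leg at $z$. They replace $\alpha(x)$ by
$$\sum_{m\ge0}\frac1{m!}\,\partial^m\alpha(x)\,\big(X(z)-x\big)^m=\alpha(X(z)).$$
The marked leg can be either outgoing arrow. The two choices agree by antisymmetry, which gives the factor $2$ in $\beta$. Lemma 1 justifies all uses of Fubini's theorem.

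**Step 2: boundary values.** We claim that $\eta$ is continuous on $\overline H$, tends to $0$ at infinity, and pulls back to $-\rho\,dt$ on $\mathbb R$.

Its $n$-th coefficient is $\frac1\pi\operatorname{Im}(c_n\,dz)$, where
$$c_0(z)=\int\frac{\rho(t)}{z-t}\,dt=\int\log(z-t)\,\dot\rho(t)\,dt.$$
These expressions show that $c_0$ is holomorphic in $H$, decays at infinity, and extends continuously to $\mathbb R$ with imaginary part $-\pi\rho$.

For $n\ge1$, $c_n$ is the convolution of $1/(2z)$ with the density of the $n$-th coefficient of $\nu$, extended evenly across $\mathbb R$. That density is integrable, and it is bounded by (6) and induction on $n$. Now $1/z\in L^{3/2}+L^3$, and the convolution of an $L^{3/2}$ function with an $L^3$ function is continuous and vanishes at infinity. So $c_n$ has these properties. By symmetry it is real on $\mathbb R$, which proves the claim.

We also use the usual property of this kernel, which expresses $d\omega_w=\delta_w$. If a coefficient of $\nu$ is smooth in $H$, then so is the corresponding coefficient of $\eta$, and $d\eta=\nu$ at that order.

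**Step 3: $dX=\beta$.** Suppose that, modulo $\epsilon^n$, both $X$ and $\eta$ are smooth in $H$ and $dX=\beta$. This is vacuous for $n=0$. We now work modulo $\epsilon^{n+1}$.

Because of their factor $\epsilon$, both $\beta$ and $\nu$ are smooth in $H$. Hence $\eta$ is smooth, $d\eta=\nu$, and
$$\begin{aligned}
d\beta^i&=2\epsilon\big(\partial_l\alpha^{ij}(X)\,\beta^l\wedge\eta_j+\alpha^{il}(X)\,\nu_l\big)\\
&=2\epsilon^2\big(\alpha^{il}\partial_l\alpha^{jm}+\alpha^{jl}\partial_l\alpha^{mi}+\alpha^{ml}\partial_l\alpha^{ij}\big)(X)\;\eta_j\wedge\eta_m=0
\end{aligned}$$
by the Jacobi identity. So $\beta=dY$ for some $Y$. Since $\beta$ is continuous on $\overline H$ and tends to $0$ at infinity, we have $Y\in C^1(\overline H)$ and $Y=o(|z|)$.

For distinct $w,w'\in H$, apply Green's formula to $Y(\omega_w-\omega_{w'})$ on a large half-disc with small discs around $w$ and $w'$ removed. The real segment contributes nothing, since $\omega_w$ and $\omega_{w'}$ pull back to zero there. The contribution of the large arc tends to $0$, since $\omega_w-\omega_{w'}=O(|z|^{-2})$. Only the small circles remain, and (6) gives
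$$X(w)-X(w')=\int_H(\omega_w-\omega_{w'})\wedge dY=Y(w)-Y(w').$$
Thus $X-Y$ is constant on $H$, and by continuity on $\overline H$. This completes the induction and shows that $dX=\beta$ holds up to the boundary. Pulling back to $\mathbb R$ and using Step 2 gives the ODE in (5). ∎

## 5. Associativity

**Lemma 3.** *Let $J$ be an open interval and $b$ a bump supported in $J$. Let $\rho,\tau\in C_c^\infty(\mathbb R,V^*)$, with $\rho$ supported in $J$ and $\tau=0$ on $J$. Then*
$$F(\rho+\tau,x)=\operatorname*{crit}_{k,y}\big[F(\rho,y)+F(kb+\tau,x)-k\cdot y\big].\tag{7}$$

*Proof.* Regard both sides as functions of $\rho\in C_c^\infty(J,V^*)$. They agree when $\rho=pb$, because then $F(\rho,y)=p\cdot y$ by (4), and stationarity in $y$ forces $k=p$.

Their gradients on $J$ are $X_{\rho+\tau,x}$ and $X_{\rho,\bar y}$, where $(\bar k,\bar y)$ is the critical point. By Lemma 2, both gradients solve
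$$\dot X^i=-2\epsilon\,\alpha^{ij}(X)\rho_j\quad\text{on }J.$$
Substituting the series $\bar y$ for $y$ is legitimate here. Each coefficient of $X_{\rho,y}(t)$ is a finite sum of smooth functions of $y$ times continuous functions of $t$, so the integrated ODE can be Taylor expanded in $y$.

Suppose the two sides of (7) agree modulo $\epsilon^n$ for all $\rho$, and let $E(\rho)$ be the $n$-th coefficient of their difference. The two gradients agree modulo $\epsilon^n$. By the ODE, their $t$-derivatives agree modulo $\epsilon^{n+1}$. So the gradient of $E$ is constant in $t$, and $E$ has zero derivative in every direction $\sigma$ with $\int\sigma=0$. Therefore
$$E(\rho)=E\Big(\big(\textstyle\int\rho\big)\,b\Big)=0.$$
Induction on $n$ proves (7). ∎

Write $b_1<b_2$ if the support of $b_1$ lies strictly to the left of that of $b_2$. We claim that
$$F(pb_1+qb_2,x)=S(p,q,x)\qquad\text{for all bumps }b_1<b_2.\tag{8}$$

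If $b'$ is another bump in $J$, then (7) and (4) give $F(pb'+\tau,x)=F(pb+\tau,x)$. We may therefore change either bump in (8), keeping their order, without changing the left side. Any two ordered pairs are connected by such changes: first move $b_1$ far to the left, then replace $b_2$, then replace $b_1$.

Now let $b_1$ and $b_2$ concentrate at $0$ and $1$, and expand each leg into its $p$ and $q$ parts. A term in which two legs of one vertex both carry $p$, or both carry $q$, vanishes by antisymmetry. The remaining terms are indexed by Kontsevich trees, and by Lemma 1 they converge to $W_\Gamma\hat B_\Gamma$. This proves (8).

**Proof of (1).** Choose bumps $b_1<b_2<b_3$, and evaluate
$$F(pb_1+qb_2+rb_3,\,x)$$
in two ways using (7) and (8), with $b=b_2$.

- Taking $\rho=pb_1+qb_2$ and $\tau=rb_3$ gives the left side of (1).
- Taking $\rho=qb_2+rb_3$ and $\tau=pb_1$ gives the right side of (1).

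Hence $S$ defines a product. ∎

## 6. Uniqueness

Suppose two natural products with the same first-order term agree below order $n\ge2$. Let $D(p,q)$ be the difference of their $n$-th coefficients, with $x$ suppressed.

Their critical points in (1) agree modulo $\epsilon^n$. By stationarity, this displacement affects the critical values only from order $\epsilon^{2n}$ on. Subtracting the two instances of (1) at order $n$ therefore gives
$$D(p,q)+D(p+q,r)=D(q,r)+D(p,q+r).$$

Define a 1-form on $V^*$ by $a(p)=d_qD(p,q)|_{q=0}$. Its coefficients are homogeneous of degree $n$. Differentiating the last identity at $r=0$ gives
$$d_qD(p,q)=a(p+q)-a(q).$$
Apply $d_q$ and set $q=0$ to get $da(p)=da(0)$. This is zero, because the coefficients of $da$ are homogeneous of degree $n-1\ge1$. Thus $a=dh$ with $h$ homogeneous of degree $n+1$. Integrating in $q$ and using $D(p,0)=0$, we obtain
$$D(p,q)=h(p+q)-h(p)-h(q).$$
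Naturality gives $0=D(p,p)=(2^{n+1}-2)\,h(p)$. So $h=0$ and $D=0$. By induction the two products are equal, and the theorem is proved. ∎

## Appendix: the expanded form of the composition

Shift $(k,y)$ by the order-zero critical point and subtract the order-zero value. A composition then takes the form $\Phi=\operatorname{crit}[f(k)+g(y)-k\cdot y]$ with $f,g=O(\epsilon)$. In [1] it is written as a sum $\Sigma$ over labelled bipartite trees. A tree with $N$ vertices has weight $1/N!$, and carries derivatives of $f$ and $g$ at $0$ on its black and white vertices, contracted along the edges.

To check that $\Phi=\Sigma$, replace $g$ by $\lambda g$. Stationarity gives $\lambda\partial_\lambda\Phi=\lambda g(\bar y)$. Iterating $\bar y=\nabla f(\bar k)$ and $\bar k=\lambda\nabla g(\bar y)$ by Taylor's formula expands $\lambda g(\bar y)$ as the sum over trees with a marked white vertex, which is $\lambda\partial_\lambda\Sigma$. At $\lambda=0$, both $\Phi$ and $\Sigma$ equal $f(0)$. Hence they agree.

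## References

1. A. S. Cattaneo, B. Dherin, G. Felder, *Formal Lagrangian operad*, arXiv, May 2005.
2. A. S. Cattaneo, B. Dherin, G. Felder, *Formal symplectic groupoid*, Comm. Math. Phys. 253 (2005).
3. M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003).
4. A. Karabegov, *Formal symplectic groupoid of a deformation quantization*, Comm. Math. Phys. 258 (2005).
5. A. Cabrera, B. Dherin, *Formal symplectic realizations*, Int. Math. Res. Not. (2016).
6. A. Cabrera, *Generating functions for local symplectic groupoids and non-perturbative semiclassical quantization*, Comm. Math. Phys. 395 (2022).
7. A. S. Cattaneo, G. Felder, *A path integral approach to the Kontsevich quantization formula*, Comm. Math. Phys. 212 (2000); *Poisson sigma models and symplectic groupoids*, Progr. Math. 198 (2001).
8. E. Getzler, *Lie theory for nilpotent $L_\infty$-algebras*, Ann. of Math. 170 (2009).
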